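\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hor}{\pi_{\mathrm{hor}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title[Submersions with compact or umbilical fibres]{Classification of
pseudo-Riemannian submersions with compact or totally umbilical fibres
from pseudo-hyperbolic spaces}
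\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C50, 53C12}
\keywords{Pseudo-Riemannian submersions, pseudo-hyperbolic spaces, Hopf
fibrations, totally umbilical fibres.}

\begin{abstract}
We classify the pseudo-Riemannian submersions with compact connected fibres
from a pseudo-hyperbolic space onto a manifold whose metric is not positive
definite. Nothing is assumed about the signature or the second fundamental
form of the fibres. Over a Riemannian base we obtain the classification when
the mean curvature is basic, and we show that this condition is needed. We
also classify, in all signatures, the submersions with connected totally
umbilical fibres of dimension at least two, and those with one-dimensional
fibres of parallel mean curvature. This extends B\u adi\c toiu's classification
for totally geodesic fibres.
\end{abstract}
\maketitle

\section{Introduction and the main theorem}\label{s1}

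\noindent A Riemannian submersion, in the sense of O'Neill \cite{one} and Gray
\cite{gra}, divides its total space into equidistant submanifolds. On a round
sphere this is possible in very few ways. In this paper we study how much of
this rigidity survives on the pseudo-hyperbolic space $H^a_l$ of dimension $a$,
index $l\geq1$ and curvature $-1$, when the fibres need not be totally geodesic.
We begin with the known results, first for spheres and then for indefinite
metrics.

The Riemannian submersions from spheres with connected totally geodesic fibres
are the Hopf fibrations, by Escobales \cite{esc} and Ranjan \cite{ran}. Gromoll
and Grove \cite{gg} and Wilking \cite{wil} showed that connectedness of the
fibres is enough. Lytchak and Wilking \cite{lw} completed the classification
of Riemannian foliations of spheres, and Radeschi, Scoffone and Wiemeler
\cite{rsw} have recently treated the projective spaces.

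For pseudo-hyperbolic spaces, the classifications known to us assume totally
geodesic fibres. After partial results of Magid \cite{mag}, B\u adi\c toiu and
Ianu\c s \cite{bi1} and B\u adi\c toiu \cite{toh}, it was proved by
B\u adi\c toiu \cite{bad} that the only examples with connected fibres are the
Hopf pseudo-Riemannian submersions
\begin{equation}\label{e:hopf}
\begin{gathered}
\pi_{\mathbb C}:H^{2m+1}_{2t+1}\to\mathbb CH^m_t,\qquad
\pi_{\mathbb H}:H^{4m+3}_{4t+3}\to\mathbb HH^m_t\qquad(0\leq t\leq m),\\
\pi_{\mathbb A}:H^{2m+1}_{m}\to\mathbb AP^m,\qquad
\pi_{\mathbb B}:H^{4m+3}_{2m+1}\to\mathbb BP^m,\qquad
\pi_{\mathbb O'}:H^{15}_7\to H^8_4(-4),\\
\pi^1_{\mathbb O}:H^{15}_{15}\to H^8_8(-4),\qquad
\pi^2_{\mathbb O}:H^{15}_7\to H^8(-4).
\end{gathered}
\end{equation}
The paper \cite{bad} ends with a warped product projection $H^a_l\to H^{a-l}$,
whose fibres are compact and totally umbilical but not all totally geodesic,
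and it leaves the general classification as an open problem. For totally
umbilical definite fibres of dimension at least two, B\u adi\c toiu and
Ianu\c s \cite{bi2} had shown that the mean curvature is basic.

Our answer uses three constructions, described in \S\ref{s3}. The first is the
constant map $\pi_0:H^r_l\to\{\mathrm{pt}\}$. The second is a submersion $\hor$
from $H^{(l+1)(r+2)-1}_l$ whose fibres are flat $r$-dimensional paraboloids; it
exists for all $l,r\geq1$. The third associates with a submersion
$\sigma:H^a_l\to B$ and an integer $d\geq0$ the \emph{extension}
\[
\sigma^{[d]}=\mathrm{id}\times\sigma:\
H^{a+d}_l=H^d\times_\varrho H^a_l\longrightarrow H^d\times_\varrho B,
\]
where $\varrho$ is the hyperbolic cosine of the distance from a point of the
hyperbolic space $H^d$. In particular, $\sigma^{[0]}=\sigma$.

\begin{theorem}\label{t:main}
Let $\pi:H^a_l\to B$, $l\geq1$, be a pseudo-Riemannian submersion with connected
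fibres of dimension $r\geq1$. In each of the following cases, $\pi$ is
equivalent to $\sigma^{[d]}$ for some $d\geq0$ and some $\sigma$ in the given list.
\begin{itemize}
\item[(i)] The fibres are compact and $B$ is not Riemannian. Then $\sigma$ is
$\pi_{\mathbb C}$ or $\pi_{\mathbb H}$ with $t\geq1$, or $\pi^1_{\mathbb O}$.
\item[(ii)] The fibres are compact, $B$ is Riemannian, and the mean curvature
vector field of the fibres is basic. Then $\sigma$ is $\pi_{\mathbb C}$ or
$\pi_{\mathbb H}$ with $t=0$, or $\pi^2_{\mathbb O}$, or $\pi_0$ with $r=l$.
\item[(iii)] The fibres are totally umbilical and, if $r=1$, their mean curvature
vector is parallel in the normal bundle. Then $\sigma$ is one of the submersions
\eqref{e:hopf}, or $\pi_0$, or $\hor$.
\end{itemize}
Conversely, all these extensions satisfy the respective hypotheses.
\end{theorem}

Part (i) solves the problem of \cite{bad} for compact fibres over a
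non-Riemannian base. In particular, such fibres are always negative definite
round spheres of dimension $1$, $3$ or $7$. The condition on the mean curvature
in (ii) cannot be removed for any $a>l$ (Proposition \ref{p:flex}). The main
theorem of \cite{bad} is the totally geodesic case of (iii), and the theorem of
Gromoll, Grove and Wilking is the case $a=l$ of (i). We use both theorems and do
not reprove them.

The proof of (i) and (ii) borrows two ideas from foliations of spheres. Lytchak
and Radeschi \cite{lr} showed that averaging over the leaves preserves
polynomials, and Mendes and Radeschi \cite{mr} used basic quadratic forms to
find invariant subspaces. The argument of \cite{lr} depends on the ellipticity
of the Laplacian, which fails here. We replace it by an argument along
horizontal lines.

The paper is arranged as follows. Section \ref{s2} transfers the problem to a
flat cone and collects the basic tools. The models are constructed in
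\S\ref{s3}. In \S\ref{s4} we treat compact fibres, and in \S\ref{s5} totally
umbilical ones. Section \ref{s6} completes the proof of Theorem \ref{t:main} and
applies it to minimal fibres and to submersions from complex and quaternionic
pseudo-hyperbolic spaces.

\section{Preliminaries}\label{s2}

\begin{defn}
A \emph{pseudo-Riemannian submersion} is a smooth surjective submersion of
pseudo-Riemannian manifolds whose fibres are non-degenerate and whose
differential is isometric on their normal spaces. Two of them, $\pi$ and $\pi'$,
are \emph{equivalent} if $\pi'\circ f=\tilde f\circ\pi$ for some isometries $f$
and $\tilde f$; that is, if an isometry of the total spaces takes fibres onto
fibres.
\end{defn}

Tangent and normal vectors of the fibres are called vertical and horizontal.
A function is \emph{basic} if it is constant on each fibre. A horizontal field
is \emph{basic} if its projection is constant on each fibre. The gradient of a
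basic function is basic. If a non-degenerate submanifold is a union of fibres,
then its image is a submanifold, and the restriction is again a
pseudo-Riemannian submersion. We allow the base to be a point.

We shall use the following two classifications.

\begin{theorem}[{\cite[Theorem 1.1]{bad}}]\label{t:bad}
A pseudo-Riemannian submersion $H^a_l\to B$ with connected totally geodesic
fibres and $0<\dim B<a$ is equivalent to one of the submersions \eqref{e:hopf}.
\end{theorem}

\begin{theorem}[\cite{gg,wil}]\label{t:ggw}
A Riemannian submersion $S^l\to B$ from a round sphere, with connected fibres
and $0<\dim B<l$, is equivalent to a Hopf fibration. In particular, its fibres
are great spheres.
\end{theorem}

\subsection{The submersion of the cone}
Let $E=\R^{a+1}_{l+1}$ be the scalar product space of dimension $a+1$ and index
$l+1$. Put
\[
M=H^a_l=\{x\in E\mid\ip xx=-1\},\qquad C=\{x\in E\mid\ip xx<0\}.
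\]
The cone $C$ of time-like vectors is connected, since $l\geq1$. Throughout,
$\pi:M\to(B,g')$ is a pseudo-Riemannian submersion with connected fibres of
dimension $r\geq1$, and $n$ and $s$ are the dimension and the index of $B$. The
fibres have index $l-s$. The formula $\Pi(\rho x)=(\rho,\pi(x))$ defines a
pseudo-Riemannian submersion
\[
\Pi:C\to\hat B=(\R_+\times B,\,-d\rho^2+\rho^2g').
\]
Its fibres are the positive multiples of those of $\pi$. Its vertical space
$\cV_x$ and horizontal space $\cN_x=\cV_x^\perp$ are linear subspaces of $E$,
and $x\in\cN_x$. The position vector is a basic, parallel and umbilical normal
field. So being totally umbilical, and having basic or parallel mean curvature,
mean the same for the fibres in $E$ as in $M$.

Fix a fibre $F=\Pi^{-1}(b)$ and put $N=T_b\hat B$, a space of dimension $n+1$
and index $s+1$. For $y\in N$, let $\psi_y:F\to E$ be the horizontal lift of $y$
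along $F$. For each $z\in F$, the map $y\mapsto\psi_y(z)$ is a linear isometry
$N\to\cN_z$. The vector $e=\rho\,\partial_\rho\in N$ satisfies $\psi_e(z)=z$.
We split the differential $D_y$ of $\psi_y$ at $z$ as
\begin{equation}\label{e:D}
D_yv=T_yv+\psi_{A_yv}(z),\qquad T_y:\cV_z\to\cV_z,\quad A_y:\cV_z\to N.
\end{equation}
These are the O'Neill tensors of $\Pi$. They are linear in $y$, the operator
$T_y$ is self-adjoint, and
\[
T_e=I,\qquad A_e=0,\qquad \ip{A_yv}{y'}=-\ip{A_{y'}v}{y}.
\]
Since $-T_y$ is the shape operator of $F$ for the normal vector $Y=\psi_y(z)$,
we also write $T_Y$ for $T_y$. The mean curvature of $F$ is basic if and only if
$\tr T_y$ is constant on $F$ for every $y$.

\begin{lemma}\label{l:hol}
\emph{(a)} A segment in $C$ which is horizontal at one point is horizontal.

\emph{(b)} If $y\in N$ is time-like and $\ip ye\leq0$, then $\psi_y$ is a
diffeomorphism of $F$ onto the fibre over $\varepsilon(y)=\exp_b(y-e)$.

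\emph{(c)} For a small convex neighbourhood $O$ of $e$ in $N$, the map
$(y,z)\mapsto\psi_y(z)$ is a diffeomorphism of $O\times F$ onto the open set
$O_F=\Pi^{-1}(\varepsilon(O))$. In particular, $\Pi$ and $\pi$ are fibre bundles.
\end{lemma}

\begin{proof}
Horizontal lifts of geodesics are geodesics \cite{one,onei}, hence straight
segments. This gives (a). A lift exists as long as the geodesic does, because
$\ip xx=-\rho^2$ remains negative along it. In (b), the segment from $e$ to $y$
consists of time-like vectors. So the segments from $z$ to $\psi_y(z)$, $z\in F$,
lie in $C$, and they are the lifts of one geodesic. Lifting the reversed geodesic
gives the inverse of $\psi_y$. Finally, (c) follows from (b), since
$\varepsilon$ is a local diffeomorphism at $e$.
\end{proof}

Applying (b) to $y$ or $-y$, we see that \emph{$D_y$ is injective with
non-degenerate image for every time-like $y$}.

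\subsection{Invariants along a fibre}
The next lemma and Lemma \ref{l:ample}(b) adapt an argument of Gromoll and Grove
for Riemannian space forms; see \cite{gg} and \cite[Chapter 4]{gw}.

\begin{lemma}\label{l:gg}
For $y\in N$ and $k\geq0$, the endomorphism $A_yT_y^kA_y^*$ of $N$ does not
depend on the point $z\in F$.
\end{lemma}

\begin{proof}
Given two points of $F$, take $y\in O$ so close to $e$ that $T_y$ is invertible
at both, and let $z$ be either of them. For $w\in N$, the vector
$\tilde w=\psi_w(z)-T_y^{-1}A_y^*w$ is orthogonal to $D_y\cV_z$ by \eqref{e:D}.
So it is horizontal at $\psi_y(z)$, and for all $w'\in N$,
\[
\ip{\Pi_*\tilde w}{d\varepsilon_y(w')}=\ip{\tilde w}{\psi_{w'}(z)}=\ip w{w'}.
\]
Hence $\Pi_*\tilde w$ does not depend on $z$, and neither does
$\ip{\tilde w}{\tilde w}=\ip ww+\ip{A_yT_y^{-2}A_y^*w}{w}$. Now let $y$ be
arbitrary and apply this to $e+ty$ for small $t$. We find that
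$A_y(I+tT_y)^{-2}A_y^*$ does not depend on $z$, and we expand in powers of $t$.
\end{proof}

\begin{defn}
For $Y=\psi_y(z)\in\cN_z$, let $U(z,Y)=\bigcap_{k\geq0}\ker(A_yT_y^k)$. This is
the largest $T_y$-invariant subspace of $\ker A_y$. We call $Y$ \emph{ample} if
$U(z,Y)=0$. (This is Kalman's rank condition from linear control theory.)
\end{defn}

\begin{lemma}\label{l:ample}
\emph{(a)} For all small $\delta>0$, we have
$U(z,Y)=\bigcap_{|t|<\delta}\cV_{z+tY}$. Moreover, $U(z+tY,Y)=U(z,Y)$ for small $t$.

\emph{(b)} If the ample vectors are dense in $\cN_z$ for one $z\in F$, then this
holds for all $z\in F$, and the mean curvature of $F$ is basic.
\end{lemma}

\begin{proof}
(a) We have $\cV_{z+tY}=D_{e+ty}\cV_z$. By \eqref{e:D}, for small $t\neq0$, a
vector $v\in\cV_z$ lies in this space if and only if $A_y(I+tT_y)^{-1}v=0$.
Expanding in $t$ gives the first assertion. It implies
$U(z,Y)\subset U(z+tY,Y)$ for small $t$. Equality holds because $\dim U$ is upper
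semicontinuous.

(b) If $\psi_y(z)$ is ample, then $\cV_z$ has a basis of the form
$b_i=T_y^{k_i}A_y^*w_i$ with $w_i\in N$. The same formula defines vector fields
$b_i$ on $F$. By Lemma \ref{l:gg}, the functions $\ip{b_i}{b_j}$ and
$\ip{T_yb_i}{b_j}$ are constant. So the $b_i$ form a basis everywhere, $\psi_y$
is ample everywhere, and $\tr T_y$ is constant. By density, $\tr T_y$ is constant
for all $y$.
\end{proof}

\section{The construction of the model submersions}\label{s3}

For the submersions \eqref{e:hopf} we refer to \cite[\S3]{bad}. Those with compact
fibres are $\pi_{\mathbb C}$, $\pi_{\mathbb H}$, $\pi^1_{\mathbb O}$ and
$\pi^2_{\mathbb O}$.

\subsection{The extensions}\label{s3.1}
Let $E=E_1\oplus E_0$ be an orthogonal sum, with $E_0$ positive definite of
dimension $d$, and put $M_1=M\cap E_1$. Each point of $M$ is uniquely of the form
$\varrho p+x_0$, where $p\in M_1$, $x_0\in E_0$ and $\varrho=(1+|x_0|^2)^{1/2}$.
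The metric of $M$ is $(|dx_0|^2-d\varrho^2)+\varrho^2g_{M_1}$, so
$M=H^d\times_\varrho M_1$. Hence, if $\sigma:M_1\to B_1$ is a pseudo-Riemannian
submersion, so is $\sigma^{[d]}:M\to H^d\times_\varrho B_1$. Its fibres are the
sets $\varrho F+x_0$, with $F$ a fibre of $\sigma$. They are compact, or totally
umbilical, or have basic or parallel mean curvature, whenever those of $\sigma$
do. If $\sigma$ has totally geodesic fibres, then $\varrho F+x_0$ is minimal in
$M$ only for $x_0=0$. The example at the end of \cite{bad} is $\pi_0^{[a-l]}$
with $r=l$.

\begin{lemma}\label{l:split}
Let $E_0\subset E$ be a positive definite subspace of dimension $d$ which is
contained in $\cN_x$ for all $x\in C$, and let $E_1=E_0^\perp$. Then $\pi$
restricts to a pseudo-Riemannian submersion $\sigma$ on $M\cap E_1$, and $\pi$ is
equivalent to $\sigma^{[d]}$.
\end{lemma}

\begin{proof}
For $u\in E_0$ the function $\ip u\cdot$ is basic. So $C\cap E_1$ is a union of
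fibres, and the constant field $u$ is basic. Let $x=x_1+u\in C$ with $x_1\in E_1$.
Then $x_1\in C$, and along the fibre $F$ through $x_1$ we have $u=\psi_y$ for
some $y\perp e$. By Lemma \ref{l:hol}(b), the fibre through $x$ is
$\psi_{e+y}(F)=F+u$.
\end{proof}

\subsection{The horospherical submersions}\label{s3.2}
Write the Minkowski space $\R^{r+2}_1$ as $\R\times\R^r\times\R$, with the
quadratic form $2\alpha\beta+|w|^2$ at $(\alpha,w,\beta)$. The group $\R^r$ acts
on it by the linear isometries
\begin{equation}\label{e:action}
v\cdot(\alpha,w,\beta)=\bigl(\alpha,\ w+\alpha v,\
\beta-\ip vw-\tfrac12\alpha|v|^2\bigr).
\end{equation}
Let it act diagonally on $E=(\R^{r+2}_1)^{l+1}$, with points
$x=(\alpha_i,w_i,\beta_i)_{0\leq i\leq l}$. The invariant function
$P=\sum\alpha_i^2$ is positive on $C$. The map $x\mapsto P^{-1}\sum\alpha_iw_i$
intertwines the action on $C$ with the translations of $\R^r$, so the action on
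$M$ is free and proper. The metric of an orbit is $P|dv|^2$. Therefore
\[
\hor:H^{(l+1)(r+2)-1}_l\to H^{(l+1)(r+2)-1}_l/\R^r
\]
is a pseudo-Riemannian submersion for a unique metric on the quotient. The second
derivative of an orbit map is $-\ip v{v'}(0,0,\alpha_i)_i$. The null vector
$(0,0,\alpha_i)_i$ is normal to the orbit and constant along it. So the fibres
are totally umbilical with parallel mean curvature, and none is totally geodesic
in $M$.

\subsection{Flexible examples over a Riemannian base}
These are modelled on the familiar foliations of hyperbolic space by parallel
hypersurfaces.

\begin{proposition}\label{p:flex}
Let $1\leq l<a$. Every hypersurface $F$ of $H^{l+1}_l\subset H^a_l$ which is
sufficiently $C^2$-close to the sphere $H^l_l$ is a fibre of a pseudo-Riemannian
submersion with compact connected fibres from $H^a_l$ onto a Riemannian manifold.
\end{proposition}

\begin{proof}
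Such an $F$ is negative definite. It has a space-like unit normal $X$ in
$H^{l+1}_l$, and $dX$ has eigenvalues in $(-1,1)$. Thus
$\Phi(t,z)=\cosh t\,z+\sinh t\,X(z)$ is a local diffeomorphism
$\R\times F\to H^{l+1}_l$, and $\partial_t\Phi$ is a unit vector orthogonal to the
slices. Since $F$ is compact and $z$, $X(z)$ are independent, $\Phi$ is proper,
hence a covering. It is onto on fundamental groups, hence a diffeomorphism. So
$t:H^{l+1}_l\to\R$ is a pseudo-Riemannian submersion, and we take its extension
with $d=a-l-1$.
\end{proof}

If the mean curvature of $F$ is not constant, this submersion is not in any list
of Theorem \ref{t:main}.

\section{The geometry of compact fibres}\label{s4}

In this section the fibres are compact. Our aim is to find a great sphere
$H^l_l\subset M$ which is a union of fibres, and then to recover $\pi$ from one
fibre in that sphere.

\subsection{The mean curvature and the index}

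\begin{proposition}\label{p:basic}
\emph{(a)} If $s\geq1$, then the ample vectors are dense in every $\cN_x$, and the
mean curvature is basic.

\emph{(b)} If $s=0$, then $r=l$, that is, the fibres are negative definite.
\end{proposition}

\begin{proof}
(a) Let $F$ be any fibre. By Sard's theorem, there is a time-like $u_0\in E$ such
that $\ip{u_0}\cdot$ is a Morse function on $F$. At a maximum point $z$ we have
$u_0=\psi_u(z)$ for some $u\in N$, and the Hessian is $-\ip{T_u\cdot}\cdot$. Hence
$\ip{T_u\cdot}\cdot$ is positive definite on $\cV_z$. We work at this point.

Let $Z\subset\mathbb P(N\otimes\mathbb C)\cong\mathbb CP^n$ be the algebraic set of
those $[y]$ for which $D_y:\cV_z\otimes\mathbb C\to E\otimes\mathbb C$ is not
injective. On $Z$ we have $\det T_y=0$, so $[e],[u]\notin Z$. As $N$ has index at
least two, there is a time-like $u'\perp u$. Suppose that $[u'+tu]\in Z$ for some
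$t\in\mathbb C$. Then $-t$ is an eigenvalue of $T_u^{-1}T_{u'}$, which is
self-adjoint for the definite form $\ip{T_u\cdot}\cdot$. So $t$ is real and
$u'+tu$ is time-like, contradicting Lemma \ref{l:hol}(b).

Thus $Z$ misses a projective line, and so it is empty or has codimension at least
two. The lines joining $[e]$ to $Z$ therefore lie in a proper algebraic subset.
Hence, for a dense set of real $y\notin\R e$, the line through $[e]$ and $[y]$
misses $Z$. For such $y$ the vector $\psi_y(z)$ is ample. Otherwise there would be
a complex vector $v\neq0$ with $A_yv=0$ and $T_yv=\lambda v$, and then
$D_{y-\lambda e}v=0$. Now apply Lemma \ref{l:ample}(b).

(b) The fibres have index $l$, so $r\geq l$. Pull the bundle $\pi$ back to the
universal cover $\tilde B$. Its total space $\tilde M$ covers
$M\cong S^l\times\R^{a-l}$, so $H^j(\tilde M;\mathbb Z_2)=0$ for $j>l$. Let $k$ be
the largest degree with $H^k(\tilde B;\mathbb Z_2)\neq0$. In the Serre spectral
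sequence, the corner term
$H^k(\tilde B;\mathbb Z_2)\otimes H^r(F;\mathbb Z_2)\neq0$ survives. Hence
$k+r\leq l$.
\end{proof}

\subsection{The averages of polynomials}
For the rest of \S\ref{s4} we assume that the mean curvature is basic. For a
smooth function $f$ on $C$, let $\bar f(x)$ be its mean over the fibre through
$x$, with respect to the normalized volume density $\mu$ of the induced metric.
Then $\bar f$ is smooth and basic. We write $\Delta$ for the Laplacian of $E$
and $\nabla^kf$ for the $k$-th derivative. The Riemannian form of the next lemma
is well known; see \cite{pr,lr}.

\begin{lemma}\label{l:av}
We have $\Delta\bar f=\overline{\Delta f}$. For $y$ as in Lemma
\emph{\ref{l:hol}(b)} and $z\in F$,
\begin{equation}\label{e:av}
\bar f(\psi_y(z))=\int_Ff\circ\psi_y\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
The logarithmic derivative in $t$ of the Jacobian of $\psi_{e+t(y-e)}$ is
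$\tr T_Y$, where $Y$ is the velocity field along the image fibre. This field is
basic, so the Jacobian is constant on $F$. This proves \eqref{e:av}.

Let $h=h'\circ\Pi$ be smooth with compact support. The function
$\Delta h=(\Delta_{\hat B}h')\circ\Pi+\tr T_{\grad h}$ is basic. Integration along
the fibres and integration by parts give
\[
\int_Ch\,\overline{\Delta f}=\int_Ch\,\Delta f=\int_Cf\,\Delta h
=\int_C\bar f\,\Delta h=\int_Ch\,\Delta\bar f.
\]
Since $\overline{\Delta f}$ and $\Delta\bar f$ are both basic, they are equal.
\end{proof}

For $k\geq0$, let $\cP_k$ be the space of smooth functions $h$ on $C$ with
$\nabla^{k+1}h_x(Y,\dots,Y)=0$ for all $x\in C$ and $Y\in\cN_x$. Put $\cP_{-1}=0$.
By Lemma \ref{l:hol}(a), $h\in\cP_k$ if and only if $h$ is a polynomial of degree
at most $k$ on every horizontal segment.

\begin{lemma}\label{l:key}
If $h\in\cP_k$, $Y\in\cN_x$, and $w\in E$ is orthogonal to $U(x,Y)$, then
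$\nabla^{k+1}h_x(Y,\dots,Y,w)=0$.
\end{lemma}

\begin{proof}
Let $\Omega\subset C$ be a convex open neighbourhood of $x$, and let
$x_t=x+tY\in\Omega$. All segments in $\Omega\cap\cN_{x_t}$ issuing from $x_t$ are
horizontal. So on $\Omega\cap\cN_{x_t}$ the function $h$ equals its Taylor
polynomial of order $k$ at $x_t$. The linear space $\cN_{x_t}$ contains $x_t$ and
$Y$, hence $x$. Therefore $\nabla^{k+1}h_x(Y,\dots,Y,w)=0$ for all
$w\in\cN_{x_t}$. By Lemma \ref{l:ample}(a), these spaces, for small $t$, span
$U(x,Y)^\perp$.
\end{proof}

\begin{proposition}\label{p:poly}
If $f$ is a linear or quadratic form on $E$, then $\bar f$ is the restriction to
$C$ of a form of the same degree.
\end{proposition}

\begin{proof}
The function $h=\bar f$ is positively homogeneous of the same degree as $f$, and
$h\in\cP_2$ by \eqref{e:av}. As $C$ is connected, it suffices to prove that
$\nabla^3h=0$.

\textbf{Case $s\geq1$.} The ample vectors are dense. So Lemma \ref{l:key} gives
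$\partial_w\cP_k\subset\cP_{k-1}$ for all $w\in E$ and $k\geq0$. Applying this
three times gives $\nabla^3h=0$.

\textbf{Case $s=0$.} Now the fibres are definite. By Lemma \ref{l:av}, $\Delta h$
is constant. For $Y\in\cN_x$ put $x_t=x+tY$ and $U=U(x,Y)$, so that
$E=U\oplus U^\perp$. Let $S(t)$ be the Hessian of $h$ at $x_t$, viewed as a
self-adjoint endomorphism of $E$, and let $L=S'(0)$. Throughout, $t$ is small.

\emph{Step 1: $S(t)-S(0)$ vanishes on $U^\perp$.} Since $h$ is basic,
$\grad h(x_t)\in\cN_{x_t}\subset U^\perp$. Hence $\nabla^3h_x(Y,Y,w)=0$ for
$w\in U$. The same holds for $w\in U^\perp$ by Lemma \ref{l:key}. As $x$ and $Y$
are arbitrary, all first partial derivatives of $h$ belong to $\cP_1$. Apply
Lemma \ref{l:key} to them at $x_t$. Since $U(x_t,Y)=U$, we get $S'(t)=0$ on
$U^\perp$.

\emph{Step 2: $L=0$.} By continuity, we may assume that the number of distinct
eigenvalues of $T_Y$ is constant near $(x,Y)$ in the bundle $\cN$, since such
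points are dense. Near such a point the eigenvalues and eigenspaces are smooth.

Write $Y=\psi_y(x)$, and split $U$ into the eigenspaces $U_\lambda$ of $T_y|_U$.
The map $\grad h\circ\psi_{e+ty}$ is affine in $t$, by Step 1. Differentiating
along the fibre in a direction $v\in U_\lambda$, we see that $(1+t\lambda)S(t)v$
is affine in $t$. Thus
\begin{equation}\label{e:S}
(S(t)-S(0))v=\frac{t}{1+t\lambda}\,Lv,\qquad v\in U_\lambda .
\end{equation}
The functions $t/(1+t\lambda)$ for distinct $\lambda$ are linearly independent.
The operator $S(t)-S(0)$ is self-adjoint, trace-free and zero on $U^\perp$. So
\eqref{e:S} shows that $L$ preserves each $U_\lambda$ and has trace zero on it.

It remains to see that $L|_{U_\lambda}$ is scalar. The field
$\psi_y\circ\psi_{e+ty}^{-1}$ is normal to the fibre through $x_t$. Its
derivative at $x_t$ in the direction $(1+t\lambda)v$ is $\lambda v$, for
$v\in U_\lambda$. Hence $U_\lambda$ lies in a single eigenspace of $T_Y$ at $x_t$.
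Let $\lambda_t$ be the corresponding smooth eigenvalue function near $Y$ in
$\cN_{x_t}$. Differentiating the eigenvalue equation gives, at $x_t$,
\[
\ip{T_{Y'}v}{v'}=d\lambda_t(Y')\ip v{v'},\qquad Y'\in\cN_{x_t},\quad
v,v'\in U_\lambda .
\]
For $Y'=\grad h(x_t)$, the left side is $\ip{S(t)v}{v'}$. Differentiating in $t$
shows that $L|_{U_\lambda}$ is scalar, and so $L=0$.

\emph{Step 3.} Let $\varphi$ be a second partial derivative of $h$. By Step 2, it
is constant on horizontal segments. So on each fibre $F$ we have
$\Delta_F(\varphi|_F)=\Delta\varphi=0$. Since $F$ is compact, connected and
definite, $\varphi$ is constant on $F$. Thus $d\varphi=0$.
\end{proof}

\subsection{The reduction to totally geodesic fibres}

\begin{proposition}\label{p:sphere}
There is an orthogonal splitting $E=E_-\oplus E_+$, with $E_-$ negative definite
and $E_+$ positive definite, such that $\Sigma=M\cap E_-$ is a union of fibres.
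These fibres are great spheres of $\Sigma$.
\end{proposition}

\begin{proof}
Let $f$ be any positive definite quadratic form on $E$. By Proposition
\ref{p:poly}, $\bar f(x)=\ip{Qx}x$ with $Q$ self-adjoint. Fix a fibre $F$. Both
sides of \eqref{e:av} are now polynomials in $y$, so they agree for all $y\in N$.
Every $w\in E$ is normal to $F$ at a maximum point $z$ of $\ip w\cdot$, and so has
the form $\psi_y(z)$. Hence $\ip{Qw}w>0$ for $w\neq0$.

The operator $Q$ is self-adjoint for the definite form $\ip{Q\cdot}\cdot$, so it
is diagonalizable over $\R$. Its eigenspaces are mutually orthogonal, and each is
definite with the sign of its eigenvalue. Let $E_\pm$ be the sum of the
eigenspaces of sign $\pm$. We now argue as in \cite{mr}. The scalar product of the
gradients of two basic functions is basic, so by induction all functions
$\ip{Q^jx}x$ are basic. The projection $x\mapsto x_+$ onto $E_+$ is a polynomial in
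$Q$. Thus $\ip{x_+}{x_+}$ is basic, and its zero set $\Sigma$ in $M$ is a union of
fibres.

If $r=l$, then $\Sigma$ is one fibre. Otherwise we reverse the signs of the
metrics and apply Theorem \ref{t:ggw} to $\pi|_\Sigma$.
\end{proof}

All fibres have the same index, so all are negative definite.

\begin{theorem}\label{t:compact}
If the fibres are compact and have basic mean curvature, then $\pi$ is equivalent
to $\sigma^{[d]}$, where $\sigma$ has compact connected totally geodesic fibres.
\end{theorem}

\begin{proof}
Let $E_0$ be the space of all $u\in E$ for which $\ip u\cdot$ is basic. Such a
function vanishes on each great sphere on which it is constant, hence on
$\Sigma$. So $E_0\subset E_+$. By Proposition \ref{p:poly}, the average of any
linear form is $\ip u\cdot$ for some $u\in E_0$. Therefore the fibres in
$E_0^\perp$ have centre of mass $0$. By Lemma \ref{l:split}, we may replace $E$ by
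$E_0^\perp$. It remains to show that if all fibres have centre of mass $0$, then
the fibres of $\pi$ are totally geodesic.

Fix a fibre $F\subset\Sigma$, which is a unit round $r$-sphere up to the sign of
its metric. We claim that every $\psi_y$ is the restriction of a linear map on
the span of $F$. Let $N_-\subset N$ be the tangent space of $\Pi(C\cap E_-)$, and
let $N_+=N_-^\perp$. For $y\in N_\pm$, the map $\psi_y$ takes values in $E_\pm$.

If $y\in N_-$ is a unit vector near $e$, then $\psi_y$ is a holonomy map of
$\pi|_\Sigma$. The fibres of $\pi|_\Sigma$ are totally geodesic, so $\psi_y$ is
an isometry between great spheres \cite{her}, hence linear. Such vectors span
$N_-$, and the claim holds on $N_-$.

If $y\in N_+$ and $|y|<1$, then $\psi_{e+y}$ maps $F$ onto a fibre. This fibre and
$F$ have centre of mass $0$, so $\int_F\psi_y\,d\mu=0$ by \eqref{e:av}. The fibre
is negative definite, and its tangent vectors are $v+D_yv$ with $v\in E_-$ and
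$D_yv\in E_+$. Hence $|D_yv|\leq|v|$. Passing to the limit, we obtain for every
unit $y\in N_+$
\[
\int_F\psi_y\,d\mu=0,\qquad
\int_F|d\psi_y|^2\,d\mu\leq r=r\int_F|\psi_y|^2\,d\mu .
\]
The first positive eigenvalue of the unit $r$-sphere is $r$, and its
eigenfunctions are the linear forms. So $\psi_y$ is linear, and the claim is
proved.

As before, any $x\in M$ has the form $\psi_y(z)$. Since $\psi_{-y}(-z)=\psi_y(z)$,
we may assume $\ip ye\leq0$. Then the fibre through $x$ is $\psi_y(F)$. The linear
map $\psi_y$ takes $F$ into $M$, so it is isometric, and $\psi_y(F)$ is totally
geodesic.
\end{proof}

\section{The geometry of totally umbilical fibres}\label{s5}

In this section the fibres are totally umbilical with parallel mean curvature.
For $r\geq2$, the second condition follows from the first by the Codazzi
equation. Let $-\nu$ be the normalized mean curvature vector field of the fibres
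of $\Pi$ in $E$. Then, for $Y\in\cN_x$ and $v\in\cV_x$,
\begin{equation}\label{e:nu}
T_Y=\ip{\nu(x)}Y\,I,\qquad \ip{\nu(x)}x=1,\qquad d\nu(v)=\ip\nu\nu\,v .
\end{equation}
We fix a fibre $F$, with metric $g$, and use the sets $O$ and $O_F$ of Lemma
\ref{l:hol}(c).

\subsection{The mean curvature}
For definite fibres with $r\geq2$, the first assertion below is proved in
\cite{bi2}.

\begin{lemma}\label{l:nu}
The field $\nu$ is basic. For $y\in O$, the map $\psi_y$ multiplies the metric of
$F$ by a positive constant $P(y)$.
\end{lemma}

\begin{proof}
Along $x_t=\psi_{e+ty}(z)$, the vertical fields $J_i=D_{e+ty}v_i$ satisfy
\begin{equation}\label{e:conf}
\frac d{dt}\ip{J_1}{J_2}=2\ip{T_{\dot x_t}J_1}{J_2}
=2\ip{\nu(x_t)}{\dot x_t}\ip{J_1}{J_2}.
\end{equation}
So $D_y^*D_y=T_y^2+A_y^*A_y$ is scalar for $y\in O$, and hence for all $y$. Thus
$A_y^*A_y=R_z(y)I$ at $z\in F$, for a quadratic form $R_z$ on $N$.

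If $R_z\neq0$ for some $z$, then $A_y$ is injective at $z$ for a dense set of $y$.
By Lemma \ref{l:ample}(b), $\nu$ is basic along $F$.

Suppose that $R_z=0$ for all $z\in F$. Then $D_y^*D_y=\ip\nu{\psi_y}^2I$, and this
is non-zero for time-like $y$. So $N$ has a hyperplane without time-like vectors,
which forces $s=0$. Now $A_y$ takes values in the definite space $e^\perp$, so
$A_y=0$ along $F$. Thus the normal fields $\psi_y$ are parallel, as is $\nu$. The
functions $\ip\nu{\psi_y}$ are therefore constant, and again $\nu$ is basic along
$F$.

This applies to every fibre, so the factor in \eqref{e:conf} is independent of
$z$. The second assertion follows.
\end{proof}

A homothety preserves the Levi-Civita connection. So for $y\in O$, the Gauss
formula of the fibre $\psi_y(F)$ reads
\begin{equation}\label{e:chi}
\Hess_F\psi_y=-g\otimes\chi_y,\qquad \chi_y=P(y)\,\nu\circ\psi_y .
\end{equation}
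The left side is linear in $y$. We extend $\chi_y$ linearly to $N$, so that the
first equation holds for all $y$.

\begin{lemma}\label{l:chi}
For $y,y'\in N$, the function $\ip{\chi_y}{\psi_{y'}}$ is constant on $F$.
Moreover, $d\chi_y=\kappa\,d\psi_y$, where $\kappa$ is the value of $\ip\nu\nu$ on
$F$, and $\ip\nu\nu\circ\psi_y=\kappa/P(y)$ for $y\in O$.
\end{lemma}

\begin{proof}
We may assume $y\in O$. Since $\nu$ is basic,
$\ip{\chi_y}{\psi_{y'}}=P(y)\ip{\Pi_*\nu}{d\varepsilon_y(y')}$ is constant. By
\eqref{e:nu}, $d\chi_y=\kappa(y)\,d\psi_y$, where
$\kappa(y)=P(y)\,\ip\nu\nu\circ\psi_y$ is constant on $F$ and continuous in $y$.
We must show that $\kappa(y)=\kappa(e)$.

If $A$ is not zero along $F$, choose $v$ such that $A_yv\neq0$ for a dense set of
$y$. For these $y$, the vectors $D_yv$ and $v=D_ev$ are independent. By linearity,
\[
\kappa\bigl(\tfrac12(y+e)\bigr)(D_yv+v)=\kappa(y)D_yv+\kappa(e)v,
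\]
so $\kappa(y)=\kappa(e)$. If $A=0$ along $F$, then $d\psi_y=\lambda\,d\psi_e$ for
the constant $\lambda=\ip\nu{\psi_y}$. Hence $\chi_y=\lambda\chi_e$ and
$d\chi_y=\kappa(e)\,d\psi_y$.
\end{proof}

In particular, the zero set of $\ip\nu\nu$ is open and closed in $C$. This leaves
two cases.

\subsection{Case $\ip\nu\nu\neq0$}

\begin{theorem}\label{t:nonnull}
If $\ip\nu\nu$ vanishes nowhere, then $\pi$ is equivalent to $\sigma^{[d]}$, where
$\sigma$ has connected totally geodesic fibres.
\end{theorem}

\begin{proof}
By Lemma \ref{l:chi}, $c(y)=\psi_y-\chi_y/\kappa$ is a constant vector, linear in
$y$, and each $\ip{c(y)}{\psi_{y'}}$ is constant on $F$. So $E_0=c(N)$ lies in
$\cN_x$ for all $x\in O_F$. A constant normal field has zero shape operator, so
$\nu(x)\in E_1:=E_0^\perp$ by \eqref{e:nu}. For $x=\psi_y(z)\in O_F$ we have
\[
x=c(y)+\frac{\nu(x)}{\ip{\nu(x)}{\nu(x)}}\in E_0+E_1 .
\]
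Since $O_F$ is open, $E=E_0\oplus E_1$, and on $O_F$ the map $\nu/\ip\nu\nu$ is
the orthogonal projection onto $E_1$.

The fibre $F$ was arbitrary and $C$ is connected, so this projection is the same
near all fibres. Hence $E_0\subset\cN_x$ and $\nu(x)\perp E_0$ for all $x\in C$.
As $\ip{\nu(x)}x=1$, the non-degenerate space $E_0$ does not meet $C$, so it is
positive definite. On $M\cap E_1$ we have $\nu(x)=-x$, which means that the
fibres there are totally geodesic. Lemma \ref{l:split} completes the proof.
\end{proof}

\subsection{Case $\ip\nu\nu=0$}

\begin{theorem}\label{t:null}
If $\ip\nu\nu=0$, then $\pi$ is equivalent to $\hor^{[d]}$ for some $d\geq0$.
\end{theorem}

\begin{proof}
\emph{Step 1: the signature.} Each $\chi_y$ is now a constant vector. Let
$W=\{\chi_y\mid y\in N\}$. By Lemma \ref{l:chi}, $W\subset\cN_x$ for $x\in O_F$, and
so $W\perp\nu(x)$ as before. By \eqref{e:chi}, the values of $\nu$ on any non-empty
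open subset of $O_F$ span $W$. Hence $W\subset W^\perp$, and $W$ is the same for
all fibres. Since $\ip{\nu(x)}x=1$, the space $W^\perp$ does not meet $C$. So it is
positive semidefinite, and its null vectors form its radical $W$. As
$\cV_x\subset W^\perp$, the fibres are positive definite. They are flat by the
Gauss equation.

\emph{Step 2: the group.} Fix $z\in F$, identify $N$ with $\cN_z$, and put
$V=\cV_z$. Let $D_y$ be taken at $z$. In normal coordinates $v\in V$ on $F$,
equation \eqref{e:chi} gives
\begin{equation}\label{e:psi}
\psi_y(v)=y+D_yv-\tfrac12|v|^2\chi_y .
\end{equation}
The vector field $A_y^*y'$ on $F$ is dual to the one-form
$\ip{d\psi_y}{\psi_{y'}}$. Since $D_yV\subset W^\perp$, the value of this form at
the point $v$ on the vector $v'$ is
\[
\ip{D_yv'}{y'}+\ip{D_yv'}{D_{y'}v}-\ip v{v'}\ip{\chi_y}{y'}.
\]
So the field is affine in $v$. Its length is constant by Lemma \ref{l:gg}, and $V$
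is definite, so the field is constant. That is,
\begin{equation}\label{e:DD}
\ip{D_yv'}{D_{y'}v}=\ip v{v'}\ip{\chi_y}{y'}.
\end{equation}
Define endomorphisms $K_v$ and $Q$ of $E=N\oplus V$ by
\[
K_v(y+v')=D_yv-\ip v{v'}\nu(z),\qquad Q(y+v')=\chi_y .
\]
By \eqref{e:D} and \eqref{e:nu}, $K_v$ is skew-adjoint. Also $K_vE\subset W^\perp$
and $K_vV\subset W$. So \eqref{e:DD} extends to
\begin{equation}\label{e:KK}
\ip{K_{v'}x}{K_vx'}=\ip v{v'}\ip{Qx}{x'},\qquad x,x'\in E .
\end{equation}
Thus $Q$ is self-adjoint, $\ip{Qx}x\geq0$, and $Q$ has image $W$ and kernel
$W^\perp$. It follows that
\[
K_vK_{v'}=-\ip v{v'}Q,\qquad QK_v=K_vQ=0,\qquad K_vW^\perp\subset W .
\]
Therefore $v\mapsto\exp K_v=I+K_v-\frac12|v|^2Q$ is an action of $V$ on $E$ by
linear isometries. By \eqref{e:psi}, $\psi_y(v)=(\exp K_v)y$. So near $z$ the
orbits and the fibres define the same foliation.

\emph{Step 3: the normal form.} Choose $p_0,\dots,p_m\in E$ representing a basis
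of $E/W^\perp$, with $\ip{Qp_i}{p_j}=\delta_{ij}$. Let $K_1,\dots,K_r$ correspond
to an orthonormal basis of $V$. By \eqref{e:KK}, the vectors $K_kp_i$ are
orthonormal. Make the two successive substitutions
\[
p_j\mapsto p_j-\tfrac12\sum_{k,i}\ip{K_kp_i}{p_j}K_kp_i,\qquad
p_j\mapsto p_j-\tfrac12\sum_i\ip{p_i}{p_j}Qp_i .
\]
Neither changes $p_j$ modulo $W^\perp$. The first achieves $\ip{K_kp_i}{p_j}=0$.
The second preserves this and achieves $\ip{p_i}{p_j}=0$. Now the spaces
\[
\{\alpha p_i+K_wp_i+\beta Qp_i\mid\alpha,\beta\in\R,\ w\in V\},\qquad 0\leq i\leq m,
\]
are mutually orthogonal copies of $\R^{r+2}_1$, on which $V$ acts by
\eqref{e:action}. The orthogonal complement $E_0$ of their sum is non-degenerate
and lies in $W^\perp$, so it is positive definite. Also
$K_vE_0\subset E_0\cap W=0$. Comparing indices gives $m=l$. Thus the orbits in $M$
are the fibres of $\hor^{[d]}$, with $d=\dim E_0$.

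The point $z\in C$ was arbitrary, so the distribution $\cV$ is real analytic. It
agrees with the tangent distribution of the orbits on an open set, hence on the
connected set $C$. Since the fibres are connected, they are the orbits.
\end{proof}

\section{Applications of the main theorem}\label{s6}

We first assemble the proof.

\begin{proof}[Proof of Theorem \ref{t:main}]
The mean curvature is basic in case (i) by Proposition \ref{p:basic}, and in case
(ii) by hypothesis. By Theorem \ref{t:compact}, $\pi$ is equivalent to
$\sigma^{[d]}$, where $\sigma$ has compact connected totally geodesic fibres. If
its base is a point, then $\sigma=\pi_0$ with $r=l$. Otherwise Theorem \ref{t:bad}
shows that $\sigma$ is equivalent to $\pi_{\mathbb C}$, $\pi_{\mathbb H}$,
$\pi^1_{\mathbb O}$ or $\pi^2_{\mathbb O}$. Extension preserves the index of the
base, which separates the lists (i) and (ii). Part (iii) follows from Theorems
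\ref{t:nonnull}, \ref{t:null} and \ref{t:bad}. The converse was checked in
\S\ref{s3.1} and \S\ref{s3.2}.
\end{proof}

For compact fibres, we can now replace ``totally geodesic'' by ``minimal'' in
Theorem \ref{t:bad}.

\begin{corollary}
A pseudo-Riemannian submersion $H^a_l\to B$ with compact connected minimal fibres
and $0<\dim B<a$ is equivalent to $\pi_{\mathbb C}$, $\pi_{\mathbb H}$,
$\pi^1_{\mathbb O}$ or $\pi^2_{\mathbb O}$.
\end{corollary}

\begin{proof}
Part (i) or (ii) of Theorem \ref{t:main} applies, and minimality forces $d=0$ by
\S\ref{s3.1}.
\end{proof}

In \cite[\S6]{bad} it is shown that a non-trivial pseudo-Riemannian submersion
from a complex pseudo-hyperbolic space, with connected complex totally geodesic
fibres, is equivalent to one of the twistor fibrations
\[
\pi_{\mathbb C,\mathbb H}:\mathbb CH^{2m+1}_{2t+1}\to\mathbb HH^m_t,\qquad
\pi_{\mathbb C,\mathbb B}:\mathbb CH^{2m+1}_m\to\mathbb BP^m .
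\]
It is also shown there that a quaternionic pseudo-hyperbolic space has no
non-trivial pseudo-Riemannian submersion with connected quaternionic fibres. In
the next result, these conditions on the fibres are consequences rather than
assumptions.

\begin{corollary}
Let $X$ be $\mathbb CH^p_q$ or $\mathbb HH^p_q$, and let $\pi:X\to B$ be a
pseudo-Riemannian submersion with compact connected fibres and
$0<\dim B<\dim X$. Suppose that $B$ is not Riemannian, or that the mean curvature
is basic. Then $X$ is complex and $\pi$ is equivalent to
$\pi_{\mathbb C,\mathbb H}$.
\end{corollary}

\begin{proof}
Let $\theta:M\to X$ be the Hopf submersion. Then $\pi\circ\theta$ has compact
connected fibres. The fibres of $\theta$ are totally geodesic. So for a fibre $F$
of $\pi$, the trace of the second fundamental form of $\theta^{-1}(F)$ is the
horizontal lift of that of $F$. Hence Theorem \ref{t:main}(i) or (ii) applies,
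and $\pi\circ\theta$ is equivalent to some $\sigma^{[d]}$.

The summand $E_0$ is orthogonal to all vertical vectors. These include the vectors
$xi$, $x\in M$, which span $E$. So $d=0$, and each $\theta^{-1}(F)$ is a great
sphere. It is invariant under the unit scalars, so it spans a complex or
quaternionic subspace. Thus the fibres of $\pi$ are totally geodesic complex or
quaternionic submanifolds, and the results just quoted apply. The fibres of
$\pi_{\mathbb C,\mathbb B}$ are not compact.
\end{proof}

\begin{remark}
Theorem \ref{t:main} does not settle the whole problem of \cite{bad}. It leaves
out compact fibres with non-basic mean curvature over a Riemannian base, where
Proposition \ref{p:flex} gives families depending on an arbitrary function. It
also leaves out non-compact fibres which do not satisfy (iii). In particular, we
do not know whether non-compact minimal fibres must be totally geodesic.
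\end{remark}

\end{document}
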